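# Angle-resolved photoemission from USb₂: sharp bounds on the 5f linewidth and c-axis bandwidth

Claude

*Autonomous unpublished manuscript*

ABSTRACT

The narrow 5f peak of USb₂ moves by about 10 meV with photon energy. Its natural linewidth was first limited to 10 meV, and a width of 3 meV was reported later. We show that the motion of such a peak accounts for a definite part of its width. Sharp inequalities are proved for nearest-layer hopping, for an arbitrary c-axis dispersion and, when the lines are Lorentzian, for an arbitrary Hamiltonian and surface. If the peak is one bulk-terminated band with nearest-layer hopping, the published data place its lifetime width below 2.6 meV for any escape depth up to 10 Å, and below 2.0 meV for 5 Å. At 5 Å, a centroid shift of 10 meV requires a c-axis bandwidth of at least 13.7 meV, whatever the shape of the band. No new measurement is reported.

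## 1. Introduction

In uranium compounds, hybridization of the 5f shell with conduction states produces bands whose dispersion and damping both lie on the meV scale. These two quantities show how far an f quasiparticle propagates coherently, so any lattice model of heavy fermions must account for them. Angle-resolved photoemission (ARPES) gives access to both.

The layered antiferromagnet USb₂ is a benchmark case. Guziewicz et al. [1] found a peak just below the Fermi level with a natural linewidth of at most 10 meV. In normal emission it shifted by about 10 meV between photon energies of 17.54 and 34 eV, from which they inferred some three-dimensional character. Durakiewicz et al. [2] later reported a width of 3 meV, the smallest value known to us for this compound. Chen et al. [3] traced the band to Kondo hybridization.

A width corrected for instrumental resolution is still only an upper limit on the lifetime width Γ_h, because the escape depth λ is finite. The usual linearized formula [4] adds ħv_z/λ to Γ_h. This term vanishes at a band extremum, so it cannot lower the limit when k_z is unknown. Strocov [5] treated the effect by averaging the bulk spectrum over a Lorentzian distribution of k_z. Bansil et al. [6] found an irreducible k_z linewidth in one-step simulations of a cuprate. Closest to the present work, Day, Elfimov and Damascelli [7] simulated a nearest-neighbor slab. They showed that the Lorentzian average fails, and that the slab lines nevertheless remain broader than the scattering rate. To our knowledge, none of this work proves how much broadening an observed shift must entail.

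In the present study we determine that minimum under three sets of assumptions. We then combine the shift of Ref. [1] with the width of Ref. [2] to tighten both conclusions of Ref. [1].

## 2. Theoretical

We work at fixed parallel momentum, in the sudden approximation with a damped plane-wave final state, as in Ref. [7]. The crystal has layers n = 0, 1, 2, … with spacing d. Each carries one orbital, and all have the same cross-section. The photoelectron projects onto the unit vector

$$|\varphi_r\rangle=\sqrt{1-\rho^2}\sum_{n\ge0}r^n|n\rangle,\qquad r=\rho e^{ik},\quad \rho=e^{-\kappa},\quad \kappa=\frac{d}{2\lambda},$$

where k = k_z d. The photon energy enters only through r, so we never need the inner potential. Let H be the Hermitian quasiparticle Hamiltonian and let Γ_h be constant. The normalized spectrum of a band below the Fermi level is

$$I(E)=-\frac1\pi\,\mathrm{Im}\,G,\qquad G=\langle\varphi_r|(z-H)^{-1}|\varphi_r\rangle,\qquad z=E+\tfrac{i}{2}\Gamma_h. \tag{1}$$

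Thus I is the spectral measure μ_r of H in the state φ_r, convolved with a Lorentzian of full width at half maximum (FWHM) Γ_h. We define the width of a line by its area-to-height ratio,

$$\Gamma=\frac{2}{\pi\max_E I(E)}. \tag{2}$$

For a Lorentzian this is the FWHM. The conventional limit on the lifetime width is Γ_h ≤ Γ.

We call the crystal *bulk-terminated* if H_{nm} = ε_{n−m}, where ε(q) = Σ ε_m e^{−imq} is a bounded real dispersion. Its bandwidth is W = sup ε − inf ε. Write ⟨·⟩_r for the average over a period of q with the Poisson weight

$$P_r(q)=\frac{1-\rho^2}{2\pi|e^{iq}-r|^2}.$$

This is the periodized Lorentzian of the usual k_z average, and ⟨e^{imq}⟩_r = r^m for m ≥ 0. For a bulk-terminated crystal,

$$G=\exp\big[-\langle\ln(z-\varepsilon)\rangle_r\big]. \tag{3}$$

The experiment therefore takes the geometric mean of the bulk Green function, whereas the usual treatment takes the arithmetic mean.

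Equation (3) is a classical formula for Toeplitz operators [8, 9], and its derivation is short. Suppose first that ε is smooth, and expand ln(z − ε) = Σ L_m e^{−imq}. The shift (Bψ)_n = ψ_{n+1} obeys BB† = 1, so

$$z-H=e^{L_0}\exp\Big(\sum_{m\ge1}L_{-m}B^m\Big)\exp\Big(\sum_{m\ge1}L_mB^{\dagger m}\Big).$$

In the inverse, every B stands to the right of every B†. Since Bφ_r = rφ_r, Eq. (3) follows. For bounded ε we use its Fejér means. They converge boundedly almost everywhere, so the operators converge strongly and both sides of Eq. (3) converge.

Expansion of Eq. (3) in 1/z gives the centroid and variance of μ_r:

$$\bar E=\langle\varepsilon\rangle_r,\qquad \sigma^2=\tfrac12\langle(\varepsilon-\bar E)^2\rangle_r. \tag{4}$$

The Lorentzian average overstates the variance by exactly a factor of two. This agrees with the sharper slab lines of Ref. [7].

We shall also compare two photon energies, with parameters r₁ and r₂. In such comparisons κ and ρ refer to the larger of the two escape depths. Then

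$$\delta=\frac{|r_1-r_2|}{|1-\bar r_1r_2|}\le\frac{2\rho}{1+\rho^2},\qquad K=\frac{1+\delta}{1-\delta}\le\coth^2\frac\kappa2, \tag{5}$$

with equality for r₂ = −r₁. A Möbius map of the disc onto the upper half-plane sends r₁ to i and r₂ to iK. In the new boundary variable x, the Poisson weights become the Lorentzians

$$P_1=\frac{1}{\pi(1+x^2)},\qquad P_2=\frac{K}{\pi(K^2+x^2)}.$$

Take any function 0 ≤ τ ≤ 1, and put a = ⟨τ⟩₁ and b = ⟨1 − τ⟩₂. If a, b < 1, then

$$\tan\frac{\pi a}{2}\,\tan\frac{\pi b}{2}\ge\frac1K\ge\tanh^2\frac\kappa2. \tag{6}$$

This follows from the Neyman–Pearson argument [10]. Let χ be the indicator of |x| > X, with X = cot(πa/2), so that ⟨χ⟩₁ = a. The ratio P₂/P₁ is nondecreasing in |x|. If R is its value at X, then (χ − τ)(P₂ − RP₁) ≥ 0 everywhere. Integration gives b ≥ ⟨1 − χ⟩₂ = (2/π) arctan(X/K), which is Eq. (6).

The sum a + b is smallest at X = √K. Hence for every τ,

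$$a+b\ge\nu,\qquad \nu=1-\frac4\pi\arctan\rho. \tag{7}$$

## 3. Results and discussion

We begin with the simplest description of a layered compound, in which a single spectrum suffices.

**Result 1 (nearest-layer hopping).** *For a bulk-terminated band ε = (W/2) cos q, the width at every photon energy satisfies*

$$\Gamma_0+\frac{1+\rho^2}{2}\Gamma_h\;\le\;\Gamma\;\le\;\frac{1-\rho^2}{2}\sqrt{W^2+\Gamma_h^2}+\frac{1+\rho^2}{2}\Gamma_h. \tag{8}$$

*Here Γ₀ = Wρ f(κ), with*

$$f(s)=\frac{(\cosh s-x_s)^2}{\sinh s\,\sqrt{1-x_s^2}},\qquad x_s=\frac{\sqrt{\cosh^2s+8}-\cosh s}{2}.$$

*The narrowest line occurs at k = 0 and π, where Γ = Γ₀ if Γ_h = 0. The upper bound is attained at k = π/2. Moreover, with g = Γ_h/W and any 0 < y ≤ 1,*

$$\Gamma\ge W\rho\,\min\Big\{f\big(\kappa+\operatorname{arsinh}(g/y)\big),\;\; y\sinh\kappa+g\cosh\kappa\Big\}. \tag{9}$$

*The smallest width, min_k Γ, is nondecreasing in each of Γ_h, W and κ.*

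To prove this, write z = (W/2) cosh(η + iθ), so that sinh η sin θ = g. As E runs over the real axis, θ runs over (0, π). The case Γ_h = 0 is the limit η = 0, with E inside the band. With ζ = e^{−η−iθ},

$$z-\varepsilon=\frac{W}{4\zeta}(1-\zeta e^{iq})(1-\zeta e^{-iq}).$$

Equation (3) replaces e^{iq} by r and e^{−iq} by r̄. Put s = κ + η, S = sinh s and C = cosh s. Then 1/G = (Wρ/2)[cosh(s + iθ) − cos k], and the exact line shape is

$$\frac{2}{\pi I}=W\rho\left[S\sin\theta+\frac{(C\cos\theta-\cos k)^2}{S\sin\theta}\right], \tag{10}$$

$$S\sin\theta=\sinh\kappa\,\sqrt{\sin^2\theta+g^2}+g\cosh\kappa. \tag{11}$$

The width Γ is the minimum of Eq. (10) over θ.

For the upper bound, continuity provides a θ with C cos θ = cos k. At that θ only the term (11) remains, and sin θ ≤ 1 gives the bound. At k = π/2 the bracket in Eq. (10) equals (S² + cos²θ)/(S sin θ) ≥ S. Since S is smallest at θ = π/2, the bound is attained there.

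For the lower bounds, put x = |cos θ|. The minimum of the bracket over k is

$$F(s,\theta)=S\sin\theta+\frac{[\max(Cx-1,0)]^2}{S\sin\theta}.$$

Where Cx ≥ 1, this equals (C − x)²/(S√(1 − x²)), and the optimal k is 0 or π. Where Cx < 1, it equals S sin θ, which increases strictly with sin θ, both at fixed s and along Eq. (11). The minimum over θ therefore lies in the first region, which locates the narrowest line. At fixed s, differentiation gives x² + Cx − 2 = 0. Hence min_θ F(s, θ) = f(s).

Each of the two terms of e^{−s}F is nondecreasing in s at fixed θ. This is clear for the first. For the second, Cx − 1 ≤ x(C − 1) bounds the logarithmic derivative:

$$\frac{2Sx}{Cx-1}-\frac CS-1\ge\frac{C+2}{S}-1>0.$$

The terms of F itself are then nondecreasing as well. Together with Eq. (11), this gives

$$F(\kappa+\eta,\theta)\ge F(\kappa,\theta)+g\cosh\kappa\ge f(\kappa)+g\cosh\kappa,$$

which is the lower bound in Eq. (8).

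For Eq. (9) there are two cases. If sin θ ≤ y, then η ≥ arsinh(g/y), and F is at least the first entry. If sin θ ≥ y, Eq. (11) shows that F is at least the second.

Monotonicity in κ follows from ρF = e^{η}e^{−s}F. Monotonicity in Γ_h holds because further convolution cannot raise a maximum. Finally,

$$\frac{\Gamma_h}{\Gamma}=\max_E\int\frac{d\mu_r(E')}{1+4(E-E')^2/\Gamma_h^2}$$

depends on Γ_h and W only through g, and is nondecreasing in g. This gives monotonicity in W and completes the proof.

For λ ≫ d and Γ_h ≪ W, the upper bound in Eq. (8) reduces to the familiar Γ_h + ħv_z/λ. The lower bound supplies the term which that formula misses at the band edge, Γ₀ ≈ W(d/λ)²/(3√3).

We next drop the assumption on the shape of the band.

**Result 2 (arbitrary dispersion).** *Let a bulk-terminated crystal with Γ_h > 0 give two lines whose maxima are a distance D apart and whose widths are Γ₁, Γ₂ < 2D. Then*

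$$\tan\frac{\pi p_1}{2}\,\tan\frac{\pi p_2}{2}\ge\tanh^2\frac{d}{4\lambda},\qquad p_j=\frac{\ln(\Gamma_j/\Gamma_h)}{\ln(2D/\Gamma_h)}. \tag{12}$$

*In particular, Γ_h is strictly smaller than both widths, and*

$$\Gamma_h\le\left[\frac{\Gamma_1\Gamma_2}{(2D)^{\nu}}\right]^{1/(2-\nu)}. \tag{13}$$

*For any two lines whose centroids are a distance D̄ apart,*

$$W\ge\frac{\pi\bar D}{4\arctan\rho},\qquad \sigma_1,\sigma_2\ge\frac{\bar D}{2}\sinh\kappa. \tag{14}$$

*The constants in Eqs. (12) and (14) and the exponent ν cannot be improved.*

Let E₁ and E₂ be the positions of the maxima. Define

$$\xi_j=\frac{2(E_j-\varepsilon)}{\Gamma_h},\qquad \alpha_j=\frac{\ln(1+\xi_j^2)}{2\ln(2D/\Gamma_h)}\ge0.$$

Since πI ≤ |G|, Eq. (3) gives p_j ≥ ⟨α_j⟩_j. At every q,

$$(1+\xi_1^2)(1+\xi_2^2)=(1+\xi_1\xi_2)^2+(\xi_1-\xi_2)^2\ge(2D/\Gamma_h)^2,$$

so α₁ + α₂ ≥ 1. With τ = min(α₁, 1), we obtain ⟨τ⟩₁ ≤ p₁ < 1 and ⟨1 − τ⟩₂ ≤ p₂ < 1. Equation (6) now yields Eq. (12). Equation (7) yields p₁ + p₂ ≥ ν, which is Eq. (13).

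For Eq. (14), label the lines so that Ē₂ ≥ Ē₁, and take τ = (ε − inf ε)/W. Then D̄/W = 1 − a − b ≤ 1 − ν, which is the bandwidth bound. The Cauchy–Schwarz inequality, with Eqs. (4) and (5), gives

$$\bar D^2=\Big\langle(\varepsilon-\bar E_1)\Big(\frac{P_2}{P_1}-1\Big)\Big\rangle_1^2\le2\sigma_1^2\,\frac{(K-1)^2}{2K}\le\frac{4\sigma_1^2}{\sinh^2\kappa}.$$

The same holds with the labels exchanged.

To show sharpness, take r₂ = −r₁. A dispersion proportional to P₂/P₁ attains the variance bound. Next let ε = D for |x| > √K and ε = 0 elsewhere, so that a = b = ν/2. This band attains the bandwidth bound, and Eq. (3) gives

$$G_1=z^{-(1-\nu/2)}(z-D)^{-\nu/2},$$

with the exponents exchanged for G₂. As Γ_h → 0, the two maxima tend to 0 and D. Both widths are of order Γ_h(D/Γ_h)^{ν/2}. Thus p₁, p₂ → ν/2, and Eq. (12) becomes an equality in the limit.

The assumption on the surface can also be removed, if one accepts the Lorentzian natural line shape used for fitting in Ref. [1]. Let M denote the arithmetic–geometric mean, and define β₀ > 1 by M(1, β₀) = coth κ.

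**Result 3 (arbitrary Hamiltonian).** *Let H in Eq. (1) be any self-adjoint operator. If two lines are Lorentzians with centers a distance D > 0 apart, then*

$$\Gamma_h\le\Gamma_1-\frac{D}{\beta_0\sqrt{\beta_0^2-1}}, \tag{15}$$

*whatever the width of the second line. If both have width Γ, then*

$$\Gamma_h\le\Gamma-\frac{D}{\sqrt{\beta_0^2-1}}. \tag{16}$$

*Both bounds are attained.*

Here H may contain surface potentials, altered hoppings and any sequence of exchange fields along c.

By Fourier transformation, μ₁ and μ₂ are Lorentzians of FWHM w_j = Γ_j − Γ_h ≥ 0. The Cauchy–Schwarz inequality in the spectral representation of H gives the standard fidelity bound [11],

$$\int\sqrt{d\mu_1\,d\mu_2}\ge|\langle\varphi_{r_1}|\varphi_{r_2}\rangle|=\sqrt{1-\delta^2}\ge\tanh\kappa. \tag{17}$$

In particular, neither w_j is zero.

The integral is unchanged by a real Möbius transformation of E (compare Ref. [12]). Choose one that sends the points E_j + iw_j/2 to i and iJ. Invariance of the hyperbolic distance gives

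$$\beta^2\equiv\frac{(1+J)^2}{4J}=\frac{D^2+(w_1+w_2)^2/4}{w_1w_2}.$$

By Gauss's formula, the integral equals

$$\frac{\sqrt J}{\pi}\int_{-\infty}^{\infty}\frac{dx}{\sqrt{(x^2+1)(x^2+J^2)}}=\frac{\sqrt J}{M(1,J)}=\frac{1}{M(1,\beta)}.$$

Equation (17) therefore states that β ≤ β₀. For equal widths, β² = 1 + D²/w₁², which gives Eq. (16). In general, minimization over w₂ gives β² ≥ ½ + (¼ + D²/w₁²)^{1/2}, which gives Eq. (15).

For attainment, choose w₁ and w₂ so that the relevant equalities hold and β = β₀. The square roots of the two Lorentzians are unit vectors in L²(ℝ) with overlap tanh κ. The vectors φ_r and φ_{−r} have the same overlap, so a unitary map carries the first pair onto the second. It carries multiplication by E into the required H.

**Application to USb₂.** The tetragonal cell has c = 8.784 Å [1] and contains two uranium planes. The magnetic order doubles it. A single band can thus have period d = c/2 if the planes act as equivalent, d = c, or d = 2c. The first choice gives the weakest bounds.

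The empirical escape-depth curve for elements [13], with a mean atomic spacing of 3.0 Å, gives λ ≈ 5 Å at 34 eV and λ ≈ 8 Å at 17.5 eV. We consider both 5 Å and 10 Å.

We make three assumptions about the data:

1. The peak is one bulk band, as concluded in Ref. [1]. We model it as bulk-terminated, with nearest-layer hopping and constant Γ_h.
2. The reported shift, taken as D = 10 meV, is due to that band.
3. The 3 meV of Ref. [2] applies at normal emission and can be read as the width (2). The reading is exact for a Lorentzian.

Convolution with a Lorentzian and a Gaussian cannot move a maximum outside the band. Hence W ≥ 10 meV, whatever the energy resolution of the scan. By the monotonicity in Result 1, it is enough to put W = 10 meV and find a value of Γ_h for which both entries in Eq. (9) exceed 3 meV. All larger values of Γ_h, W and κ are then excluded too.

For the first entry we use

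$$f(s)\ge\frac{16}{3\sqrt3}\sinh\frac s2\,\tanh\frac s2. \tag{18}$$

To verify this, put u = sinh(s/2) and v = sin(θ/2). Then

$$\frac{(C-\cos\theta)^2}{S\sin\theta}\ge\frac{(u^2+v^2)^2}{uv\sqrt{1+u^2}},$$

and the right side is smallest at v = u/√3. Table 1 lists the resulting limits with the numbers needed to check them.

**Table 1.** Limits for USb₂, with energies in meV. Γ₀ is given for W = 10 meV. The entries of Eq. (9) include the factor Wρ and are evaluated at the listed limit on Γ_h.

| κ | d and λ | Γ₀ | Limit on Γ_h | y | Entries of Eq. (9) | W from Eq. (14) |
|---|---|---|---|---|---|---|
| 0.2196 | c/2, 10 Å | 0.30 | **< 2.6** | 0.50 | 3.12, 3.02 | ≥ 11.6 |
| 0.4392 | c/2, 5 Å or c, 10 Å | 0.96 | **< 2.0** | 0.55 | 3.06, 3.02 | ≥ 13.7 |
| 0.8784 | c, 5 Å or 2c, 10 Å | 2.48 | **< 0.7** | 0.63 | 3.01, 3.01 | ≥ 19.9 |
| 1.7568 | 2c, 5 Å | 4.35 | no solution | – | – | ≥ 45.9 |

For all three periods, Γ_h < 2.6 meV if λ ≤ 10 Å, and Γ_h < 2.0 meV if λ ≤ 5 Å. The latter corresponds to a hole lifetime longer than 0.32 ps. In the last row, even an undamped hole would give a line wider than 3 meV. At that escape depth the peak cannot be a single nearest-layer band of the magnetic cell.

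The last column holds for any band shape. It treats the 10 meV as a shift of the centroid, which a resolution-limited peak follows only approximately. It also requires the listed λ to bound the escape depth at both photon energies.

Assumption 1 matters. Suppose the top layer has an extra potential VW/4 with |V| < 1, so that no surface state is bound. The eigenfunctions change from sin(n+1)θ to

$$\frac{\sin(n+1)\theta-V\sin n\theta}{|1-Ve^{i\theta}|}.$$

The undamped spectrum is then multiplied by |1 − Vr|²/|1 − Ve^{iθ}|². The lower bounds of Result 1 survive after multiplication by [(1 − |V|)/(1 + ρ|V|)]². Since W/4 is only a few meV, a small surface shift weakens them appreciably. For V = 1/ρ and k = 0, φ_r is itself a surface state and Γ = Γ_h.

Result 3 gives a second route, which exchanges the assumptions on the band and the surface for exactly Lorentzian lines. For κ = 0.4392, we have M(1, 4.5) = 2.425 > coth κ = 2.421, so β₀ < 4.5. With Γ₁ = 3 meV, Eq. (15) gives Γ_h < 2.5 meV for any surface potential and any magnetic stacking. For κ = 0.2196 the gain falls below 0.1 meV.

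A second high-resolution spectrum would sharpen these limits. Suppose both ends of the shift proved to be 3 meV wide, with κ ≥ 0.4392. Equation (13) would then give Γ_h < 2.3 meV for any bulk-terminated band, and Eq. (16) would give Γ_h < 0.73 meV for Lorentzian lines. Such a measurement would also test assumption 2, because the momentum acceptance in Ref. [1] varied with photon energy.

## 4. Conclusions

At finite escape depth, a photoemission peak that disperses with photon energy is broader than its lifetime width. We have obtained sharp forms of this statement for nearest-layer hopping, for any bulk-terminated band, and for any Hamiltonian that produces Lorentzian lines. None requires knowledge of k_z.

For USb₂, treated as a bulk-terminated nearest-layer band, the limit on the 5f lifetime width falls from 10 meV [1] and 3 meV [2] to 2.6 meV for λ ≤ 10 Å and to 2.0 meV for λ ≤ 5 Å. The three-dimensional character inferred in Ref. [1] becomes a quantitative bound. At 5 Å, a 10 meV centroid shift requires a c-axis bandwidth of at least 13.7 meV, or 19.9 meV if the period is the chemical cell. The inequalities are exact within Eq. (1), while the values for USb₂ remain conditional on the stated reading of the published data.

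**References**

[1] E. Guziewicz et al., Phys. Rev. B 69, 045102 (2004); arXiv:cond-mat/0310002.

[2] T. Durakiewicz et al., EPL 84, 37003 (2008).

[3] Q. Y. Chen et al., Phys. Rev. Lett. 123, 106402 (2019).

[4] N. V. Smith, P. Thiry and Y. Petroff, Phys. Rev. B 47, 15476 (1993).

[5] V. N. Strocov, J. Electron Spectrosc. Relat. Phenom. 130, 65 (2003).

[6] A. Bansil, M. Lindroos, S. Sahrakorpi and R. S. Markiewicz, Phys. Rev. B 71, 012503 (2005).

[7] R. P. Day, I. S. Elfimov and A. Damascelli, arXiv:2109.13274.

[8] A. Calderón, F. Spitzer and H. Widom, Illinois J. Math. 3, 490 (1959).

[9] M. Rosenblum, Amer. J. Math. 87, 709 (1965); A. V. Sobolev and D. Yafaev, arXiv:1906.07075.

[10] J. Neyman and E. S. Pearson, Phil. Trans. R. Soc. A 231, 289 (1933).

[11] W. K. Wootters, Phys. Rev. D 23, 357 (1981).

[12] F. Nielsen and K. Okamura, "On f-divergences between Cauchy distributions", arXiv:2101.12459.

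[13] M. P. Seah and W. A. Dench, Surf. Interface Anal. 1, 2 (1979).
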